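\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AS}{AS}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\btr}{{}^b\!\tr_g}
\newcommand{\RR}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\cI}{\mathcal I}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}

\begin{document}
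\title[Higher orbital integrals and arbitrary metrics]{Higher orbital integrals and the Atiyah--Patodi--Singer formula for arbitrary invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected, linear real reductive group, $P=MAN$ a cuspidal parabolic subgroup and $g\in M$ a semisimple element. We prove an Atiyah--Patodi--Singer formula for the higher orbital integral $\Phi^P_g$ without assuming that the invariant metric is slice compatible. The boundary term is a renormalization of the higher eta integral of Piazza, Posthuma, Song and Tang. We show that their integral converges, and gives an index formula by itself, if $g$ is non-elliptic or fixes no nonzero vector in the Lie algebra of $N$. Under a connectedness condition on the centralizer of $g$, it diverges for suitable Dirac operators in all other cases. Divergence occurs even for a slice compatible metric of positive scalar curvature.
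\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study secondary invariants for proper actions of a connected, linear real reductive group $G$. The model is a Galois covering with boundary. There, higher indices of a Dirac operator $D$ with invertible boundary operator are given by a local integral and a higher eta invariant \cite{LP,GMP}. The proof in \cite{GMP} evaluates a regularized cocycle on the Connes--Moscovici projector $V(sD)$. The result tends to the higher index as $s\to\infty$, its derivative gives the eta integrand, and its limit as $s\downarrow0$ is the local term. For $G$-proper manifolds, cocycles localized at the identity are treated in \cite{PP}, and orbital integrals in \cite{HWW,PPST,PPST2}.

Let $P=MAN$ be a cuspidal parabolic subgroup and let $g\in M$ be semisimple. Song and Tang \cite{ST} defined a cyclic cocycle $\Phi^P_g$ of degree $\dim A$, the higher orbital integral. Hochs, Song and Tang \cite{HST} computed its index pairing on manifolds without boundary. Let now $Y_0$ be a cocompact $G$-proper manifold with boundary $X$, and suppose that the boundary operator $B$ is $L^2$-invertible. The main theorem of Piazza, Posthuma, Song and Tang \cite{PPST} is the formula
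\begin{equation}\label{old}
\langle\Phi^P_{Y,g},\Ind_\infty(D)\rangle=\int_{(Y_0/AN)^g}c^g\AS(Y_0/AN)_g-\tfrac12\eta_g(B_M),
\end{equation}
where $B_M$ is an operator on $X/AN$. It assumes that the metric is \emph{slice compatible}, that is, built from a $K$-invariant metric on a slice and an invariant metric on $G/K$.

For general metrics, \cite[\S7]{PPST} introduces an integrand $\eta^P_g(s)$ and proposes
\begin{equation}\label{raw}
\eta^P_g(B)=\lim_{\epsilon\downarrow0}\int_\epsilon^\infty\eta^P_g(s)\,ds
\end{equation}
as the boundary term. The existence of this limit, and the short time limit of the regularized pairing, are left open there. We have two aims:

\smallskip
\noindent{\it (i) to prove the higher index formula for every invariant metric;}

\noindent{\it (ii) to decide when the limit \eqref{raw} exists.}
\smallskip

We keep the parity conventions of \cite{PPST}, recalled in Section \ref{s:not}. Let $\bar D$ be the twisted Dirac operator of the quotient metric on $Y_0/N$ (Section \ref{s:geo}). The slice defines a function $\sH:Y_0/N\to\mathfrak a$, whose zero set we identify with $Y_0/AN$.

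\begin{theorem}\label{A}
Let $Y_0$ carry any $G$-invariant metric that is a product near $X$, and assume that $B$ is $L^2$-invertible. For every semisimple $g\in M$,
\begin{equation}\label{main}
\langle\Phi^P_{Y,g},\Ind_\infty(D)\rangle=\int_{(Y_0/AN)^g}c^g\AS_g(\bar D)-\tfrac12\widehat\eta^{\,P}_g(B).
\end{equation}
The invariant $\widehat\eta^{\,P}_g(B)$ (Definition \ref{hat}) is given by absolutely convergent integrals for every invertible Dirac operator $B$ on a cocompact $G$-proper manifold $X$, bounding or not. It satisfies
\begin{equation}\label{renorm}
\int_\epsilon^\infty\eta^P_g(s)\,ds=\widehat\eta^{\,P}_g(B)+\sum_{j=0}^{J}a_j\epsilon^{-j}+O(\epsilon),
\end{equation}
where the $a_j$ are integrals of local densities over $(X/AN)^g$.
\end{theorem}

\begin{theorem}\label{B}
Suppose that $g$ is non-elliptic or that $\det(1-\Ad g)|_\fn\neq0$. Then \eqref{raw} converges absolutely for every invariant metric and every invertible $B$, bounding or not. For $Y_0$ as in Theorem \ref{A},
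\[
\langle\Phi^P_{Y,g},\Ind_\infty(D)\rangle=\bigl|\det(1-\Ad g)|_\fn\bigr|\int_{Y_0^g}\bar c\,\AS_g(D)\wedge d\sH_1\cdots d\sH_m-\tfrac12\eta^P_g(B).
\]
Here $m=\dim A$ and $\bar c$ is a cut-off function for $Z_M(g)A$. The first term on the right is the short time limit of the regularized pairing.
\end{theorem}

\begin{theorem}\label{C}
\begin{itemize}
\item[1)] Suppose that $g$ is elliptic, that $\det(1-\Ad g)|_\fn=0$, and that $Z_G(g)/Z_P(g)$ is connected. For arbitrarily large integers $j$ there is a boundary $X$ with an invertible twisted Spin$^c$ Dirac operator such that $\int_\epsilon^\infty\eta_g^P(s)\,ds\sim C\epsilon^{-j}$, with $C\neq0$.
\item[2)] Let $G=GL_3^+(\RR)$, let $P$ be the stabilizer of a plane, and let $g=e$. Then 1) holds with $j=6$ for the spin Dirac operator of a slice compatible metric of positive scalar curvature on $G\times S^8$.
\end{itemize}
\end{theorem}

The connectedness condition holds for $g=e$. It holds for all $g$ if $G$ is the identity component of the real points of a connected reductive group with simply connected derived group. Indeed, algebraic centralizers are then connected \cite{St}, and so are their real flag manifolds \cite[\S14]{BT}. For such $G$, Theorems \ref{B} and \ref{C} determine exactly the pairs $(P,g)$ for which \eqref{raw} always exists. We do not settle this question for the singular elliptic $g$ that fail the condition; Theorem \ref{A} applies to them all the same.

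In \cite[\S8]{PPST} the operator that $D$ induces on $Y_0/N$ is treated as a twisted Dirac operator that splits along $(Y_0/AN)\times A$. When it equals $\bar D$ and splits, \eqref{main} reduces to \eqref{old}; see Remark \ref{prod}. In general it contains a potential. In the example of Theorem \ref{C}, 2), it is associated to no Clifford connection, since otherwise Proposition \ref{bounded} would give convergence. Thus the potential cannot be ignored even for slice compatible metrics. We do not use \cite[\S8]{PPST}.

Short time limits for the Connes--Moscovici projector were first computed in \cite{CM,MW}. The closest earlier computation is \cite{PPST3}, for discrete groups and manifolds without boundary. We use commutator expansions as in \cite{CH}, and equivariant Getzler estimates as in \cite{LYZ,PW}. The additional feature here is an integration over $N$, which changes the rescaling. The two-forms that cause the divergence are familiar from \cite{Bi}. Switching off a perturbation for small times is a device from \cite{MP}.

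\medskip
\noindent{\bf Organization.} Sections \ref{s:not} and \ref{s:geo} fix the setting. Section \ref{s:coc} expresses the cocycle and the eta integrand through a single trace. Section \ref{s:small} contains the small time analysis. We prove Theorems \ref{A} and \ref{B} in Section \ref{s:ind}, and Theorem \ref{C} in Section \ref{s:div}. Section \ref{s:rho} treats rho numbers.

\section{Notations}\label{s:not}

\begin{itemize}
\item $K$ = a maximal compact subgroup, $\mathfrak g=\fk\oplus\fp$, $\|x\|$ = the distance from $eK$ to $xK$, and $\Xi$ = Harish-Chandra's function;
\item $L=MA$, $m=\dim A=2q$, and $\kappa=(2\pi\ii)^q/q!$;
\item $N^g$ = the centralizer of $g$ in $N$, $\ell=\dim N^g$, and $J_g=|\det(1-\Ad g)|_{\fn/\fn^g}|$;
\item $Y=Y_0\cup([0,\infty)_r\times X)$, $\mathsf n=\dim Y$, and $\bar Y=Y/N$;
\item $E$ = the twisted spinor bundle, with grading $\Gamma$ and Clifford action $\cl$;
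\item $c^g$ and $\bar c$ = cut-off functions for $Z_M(g)$ on $(Y/AN)^g$ and for $Z_L(g)$ on $\bar Y$;
\item $\mathcal E$ = the algebra of Laplace transforms of compactly supported measures on $(0,\infty)$.
\end{itemize}
As in \cite{PPST}, we assume that $\dim G/K$, $\mathsf n$ and $m$ are even. Since $M$ has a compact Cartan subgroup, $\dim N$ is then even. We take $m>0$; the case $m=0$ is the degree zero theorem of \cite{PPST}. Section numbers of \cite{PPST} refer to its arXiv version.

\section{Geometric preliminaries}\label{s:geo}

A \emph{Dirac operator} is always associated to a Hermitian Clifford connection. A \emph{Dirac-type operator} differs from one by an odd self-adjoint endomorphism. Operators act on half-densities. On the collar $[-1,0]\times X$ and on the end we have
\begin{equation}\label{cyl}
D=D_\cyl=\begin{pmatrix}0&\partial_r+B\\-\partial_r+B&0\end{pmatrix}.
\end{equation}
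We also allow a positive constant multiple of this operator on each end.

For a Dirac operator, $\AS_g(D)$ denotes the Atiyah--Segal form on $Y^g$, with values in the orientation line. Its top degree part is the local equivariant index density \cite[Theorem 6.16]{BGV}. Twisting by a line bundle of curvature $F$, with trivial action of $g$, multiplies it by $e^{-F/2\pi\ii}$. We set it equal to zero on components of odd dimension.

Fix an equivariant map $Y\to G/K$ that is independent of $r\geq-1$, and let the slice $S$ be its fibre over $eK$. No relation between $S$ and the metric is assumed. Write $x\in KMe^{H(x)}N$ for $x\in G$, and put
\[
\sH(xz)=-H(x^{-1}),\qquad x\in G,\ z\in S.
\]
Then $\sH(man\cdot y)=\sH(y)+\log a$. Choose coordinates on $\mathfrak a$ that give the Haar measure. The forms $d\sH_j$ are $P$-invariant, hence bounded together with all their derivatives. We write $d\sH=d\sH_1\wedge\dots\wedge d\sH_m$. The function $\sH$ identifies $\bar Y$ with $(Y/AN)\times\mathfrak a$. Therefore, for a $Z_L(g)$-invariant form $\alpha$,
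\begin{equation}\label{level}
\int_{\bar Y_0^g}\bar c\,\alpha\wedge d\sH=\int_{(Y_0/AN)^g}c^g\alpha .
\end{equation}

The group $N$ acts freely and properly. Give $\bar Y$ the metric for which $Y\to\bar Y$ is a Riemannian submersion. Horizontal lifts make $E/N$ a graded Clifford module. Using the Haar measure of $N$, identify $N$-invariant half-densities on $Y$ with half-densities on $\bar Y$. Then $D$ induces an $L$-invariant Dirac-type operator $D^N$ on $\bar Y$.

Locally $E/N$ is the spinor bundle of $\bar Y$, twisted by the graded spinor bundle of the vertical tangent bundle and by the twisting bundle of $E$. Give the vertical bundle the projection of the Levi-Civita connection, and restrict all connections to horizontal directions. This defines an $L$-invariant Dirac operator $\bar D$. Put
\[
\mathsf R=D^N-\bar D .
\]
This is an odd self-adjoint endomorphism, and each $\bar D+u\mathsf R$ has the form \eqref{cyl} on the end.

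Apart from the comparison with \cite{PPST} and the large time statements, the next two sections use only the action of $P$. They therefore apply also to $\bar Y$, with $L$ in place of $P$ and with $N$ trivial. In that case $\ell=0$ and $J_g=1$.

\section{Higher delocalized cyclic cocycles and the eta integrand}\label{s:coc}

\subsection{A trace}
Let $\mathcal A$ be the algebra of $P$-invariant smooth kernels $T(y,y')$ with the following two properties, for all $R$ and for all derivatives. The kernel is $O(e^{-Rd(y,y')})$. On the end, it differs from a translation invariant kernel $T_\cyl$ by $O(e^{-R(r+d(y,y'))})$. By Gaussian estimates and Duhamel's formula, $f(D^2)$ and $f(D^2)D$ belong to $\mathcal A$ for $f\in\mathcal E$, and they depend smoothly on parameters.

Put $\phi_T(\gamma,y)=\tr(\gamma T(\gamma^{-1}y,y))$ and
\begin{equation}\label{tr}
\tr_g(T)=\int_{M/Z_M(g)}\int_N\int_S\phi_T(hgh^{-1}n,z)\,dz\,dn\,dh .
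\end{equation}
Here $dx\,dz$ pushes forward to the volume of $Y$, and $dx=dl\,dn\,dk$ for $x=lnk$. By \cite[Appendix A]{ST}, for large $\sigma$,
\begin{equation}\label{HC}
\int_{M/Z_M(g)}\int_N\Xi(hgh^{-1}n)\,(1+\|hgh^{-1}n\|)^{-\sigma}\,dn\,dh<\infty .
\end{equation}
We have $\Xi(x)\ge e^{-C\|x\|}$ and $d(xz,z)\ge C^{-1}\|x\|-C$. So \eqref{tr} converges absolutely when $T\in\mathcal A$ vanishes or decays on the end.

Let $\delta T=\sum_j\epsilon^j[T,\sH_j]$, where the $\epsilon^j$ are Grassmann variables commuting with all operators. The trace of an $m$-form means the trace of its coefficient of $\epsilon^1\cdots\epsilon^m$.

\begin{lemma}\label{trace}
\begin{itemize}
\item[1)] The kernel $T^N=\int_NnT(n^{-1}y,y')\,dn$ on $\bar Y$ satisfies $\tr_g(T)=\tr_g(T^N)$. The map $T\mapsto T^N$ is a homomorphism, and it sends $f(D^2)$ to $f((D^N)^2)$. The functional $\tr_g$ is a trace, and $\tr_g\circ\,\delta=0$.
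\item[2)] The cocycle of \cite[\S6]{PPST} is $\Phi^P_{Y,g}(T_0,\dots,T_m)=\tr_g(T_0\,\delta T_1\cdots\delta T_m)$.
\item[3)] Let $c$ be the product of $\bar c$ and a cut-off function for $N^g$ on $Y$. Then
\begin{equation}\label{unfold}
\tr_g(T)=J_g\int_Yc(y)\int_{N^g}\phi_T(ng,y)\,dn\,dy .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
1) Compare \cite[\S\S3--4]{HST}. The first equality follows by performing the integral over $N$ in \eqref{tr}. The operator $T^N$ is the action of $T$ on $N$-invariant sections, so the map is multiplicative. The wave operator of $D$ acts on these sections as that of $D^N$, by finite propagation and uniqueness. This gives the statement on $f(D^2)$. On $\bar Y$, \eqref{tr} is the usual orbital trace for $L$, namely
\[
\tr_g(T^N)=\int_{\bar Y}\bar c(\bar y)\,\phi_{T^N}(g,\bar y)\,d\bar y;
\]
see \cite[\S4.1]{PPST}. Finally, $\phi_{[T,\sH_j]}(\gamma,y)=0$ for $\gamma\in MN$.

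2) The cocycle is the integral, over $h$, $k$, $n$ and $g_1,\dots,g_m$, of
\[
\det\bigl(H(g_1\cdots g_mk),\dots,H(g_mk)\bigr)\operatorname{Tr}\bigl(T_0(k\gamma k^{-1}(g_1\cdots g_m)^{-1})T_1(g_1)\cdots T_m(g_m)\bigr).
\]
Here $\gamma=hgh^{-1}n$, and $T_j(x^{-1}x')$ is the kernel between $xS$ and $x'S$. Put $x_j=(g_j\cdots g_mk)^{-1}$, $x_{m+1}=k^{-1}$ and $x_0=\gamma^{-1}k^{-1}$. The argument of $T_j$ is then $x_j^{-1}x_{j+1}$. For $y_j\in x_jS$, column operations turn the determinant into $\det(\sH(y_{j+1})-\sH(y_j))_{j=1}^m$. This is the factor produced by $\delta T_1\cdots\delta T_m$.

3) The map $(n_1,n)\mapsto n_1^{-1}ng\,n_1$ identifies $N\times_{N^g}N^g$ with $Ng$, with constant Jacobian $J_g$ \cite[\S2]{Ar}. Insert this in the formula for $\tr_g(T^N)$. Since $\phi_T(n_1^{-1}\gamma n_1,y)=\phi_T(\gamma,n_1y)$, the integral over $n_1$ combines with the one over $\bar Y$ to give \eqref{unfold}.
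\end{proof}

\subsection{The regularized pairing}
On $\RR\times X$ put $\tr_\cyl(T)=\tr_g(1_{[0,1]}(r)T)$. On $Y$ put
\[
\btr(T)=\lim_{R\to\infty}\bigl(\tr_g(1_{r\le R}T)-R\tr_\cyl(T_\cyl)\bigr).
\]
We have $\tr_g(1_{r\le R}[T,T'])=\tr_g([1_{r\le R},T]T')$. Letting $R\to\infty$ gives Melrose's defect formula \cite{Me}:
\begin{equation}\label{defect}
\btr[T,T']=\tr_\cyl([T_\cyl,r]\,T'_\cyl).
\end{equation}
An end $(-\infty,0]\times X$ contributes with the opposite sign.

The Connes--Moscovici projector is
\[
V(D)=\tfrac12+\Gamma\varphi(D^2)+\psi(D^2)D,\qquad \varphi(t)=e^{-t}-\tfrac12 .
\]
Here $\psi=\psi_\pm$ on $E^\pm$, with $\psi_+=e^{-t/2}(1-e^{-t})/t$ and $\psi_-=e^{-t/2}$. Both functions lie in $\mathcal E$. We normalize the index pairing as $\kappa\Phi^P_{Y,g}(p,\dots,p)$, so that the Dirac operator of $A$ has pairing $1$. The \emph{regularized pairing} is
\[
\cI(D)=\kappa\,\btr\bigl(V(D)(\delta V(D))^m\bigr).
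\]
By Lemma \ref{trace}, the first factor may be replaced by $V(D)-\frac12$, and $\cI(D)=\cI(D^N)$.

Let $\tilde\delta=\epsilon^0[\,\cdot\,,r]+\delta$. For a path $D_\lambda$ of translation invariant operators on $\RR\times X$, put $p=V(D_\lambda)$ and
\begin{equation}\label{etaform}
\eta[D_\lambda]=2\kappa\tr_\cyl\bigl([\dot p,p](\tilde\delta p)^{m+1}\bigr),
\end{equation}
taking the coefficient of $\epsilon^0\cdots\epsilon^m$. The \emph{higher eta integrand} is $\eta^P_g(s)=\eta[sD_\cyl]$. It is unchanged if $D_\cyl$ is replaced by $D^N_\cyl$.

\begin{proposition}\label{var}
For a smooth path of Dirac-type operators on $Y$,
\[
\frac d{d\lambda}\cI(D_\lambda)=-\tfrac12\eta[D_{\lambda,\cyl}].
\]
\end{proposition}

\begin{proof}
Put $U=2V(D_\lambda)-1$. It anticommutes with $\delta U$ and with $\dot U$. Since $\btr\circ\delta=0$,
\[
\frac d{d\lambda}\btr(U(\delta U)^m)=\sum_{j=0}^m(-1)^j\,\btr(T_j),\qquad T_j=(\delta U)^j\dot U(\delta U)^{m-j}.
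\]
As $m$ is even, $T_j=\frac12[U,UT_j]$. By \eqref{defect} and the trace property on the cylinder, the sum equals
\[
\tfrac12\sum_j(-1)^j\tr_\cyl\bigl(U\dot U(\delta U)^{m-j}[U,r](\delta U)^j\bigr)=\tfrac12\tr_\cyl\bigl(U\dot U(\tilde\delta U)^{m+1}\bigr).
\]
Now use $U\dot U=-2[\dot p,p]$ and $\cI=2^{-m-1}\kappa\,\btr(U(\delta U)^m)$.
\end{proof}

The next statement replaces the symmetrization of the projector used in \cite{MW}.

\begin{proposition}\label{op}
Replacing $\Gamma$ by $-\Gamma$ changes the sign of $\cI(D)$.
\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. On $E\otimes\mathbb C^2$, graded by $\Gamma\otimes\sigma_3$, put $D_\lambda=D\otimes1+\lambda\Gamma\otimes\sigma_1$. We must show that $\cI(D_0)=0$. Since $D_\lambda^2=D^2+\lambda^2$, we have $\cI(D_\lambda)\to0$ as $\lambda\to\infty$.

On the cylinder, compose $r\mapsto-r$ with the exchange of $E^+$ and $E^-$ and with $\sigma_2$. This symmetry commutes with $D_{\lambda,\cyl}$, the grading, $P$ and $\sH$. It reverses $r$, so \eqref{etaform} vanishes. By Proposition \ref{var}, $\cI(D_\lambda)$ is constant.
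\end{proof}

\subsection{Large time behaviour}
We quote two results. Neither requires slice compatibility.

\begin{theorem}[{\cite[\S\S5 and 7]{PPST}}]\label{quoted}
Let $B$ be an $L^2$-invertible $G$-invariant Dirac operator on a cocompact $G$-proper manifold $X$ without boundary.
\begin{itemize}
\item[1)] For each $\sigma$ there are $C,\varepsilon>0$ such that the kernels of $e^{-tB^2}$ and $Be^{-tB^2}$ at $(z,xz')$ are bounded by $Ce^{-\varepsilon t}\Xi(x)(1+\|x\|)^{-\sigma}$. Here $t\ge1$ and $z,z'$ lie in the slice.
\item[2)] If $B$ is the boundary operator of $D$, then the smooth index class and its pairing with $\Phi^P_{Y,g}$ are defined, and $\langle\Phi^P_{Y,g},\Ind_\infty(D)\rangle=\lim_{s\to\infty}\cI(sD)$.
\end{itemize}
\end{theorem}

Part 2) is the limit $s\to\infty$ of the splitting formula of \cite[\S7]{PPST}. That formula and Proposition \ref{var} also show that, on a boundary, $\eta^P_g(s)$ is the integrand of \cite{PPST} up to normalization.

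\begin{proposition}\label{large}
If $B$ is invertible, then $\eta^P_g(s)=O(e^{-\varepsilon s^2})$ as $s\to\infty$, for some $\varepsilon>0$. If moreover $B$ is the boundary operator of $D$, then
\begin{equation}\label{split}
\langle\Phi^P_{Y,g},\Ind_\infty(D)\rangle=\cI(sD)-\tfrac12\int_s^\infty\eta^P_g(t)\,dt,\qquad s>0 .
\end{equation}
\end{proposition}

\begin{proof}
The operators $p-\frac12(1-\Gamma)$ and $s\dot p$ are averages, over $u\in[\frac12,\frac32]$, of polynomials in $s\partial_r$ and $sB$ times $e^{us^2\partial_r^2}e^{-us^2B^2}$. Commutators with $r$ and $\sH_j$ multiply kernels by functions of linear growth. For large $\sigma$, bounds by $\Xi(1+\|\cdot\|)^{-\sigma}$ are stable under convolution \cite{La}. The estimate now follows from Theorem \ref{quoted}, 1), and \eqref{HC}. Formula \eqref{split} follows from Theorem \ref{quoted}, 2), and Proposition \ref{var}.
\end{proof}

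\section{Small time behaviour}\label{s:small}

\subsection{Commutator expansions}
For $0<s\le1$ put $\sD=sD$ and $\Delta=\sD^2$. Set
\[
\theta=\delta\sD=s\sum_j\epsilon^j\cl(d\sH_j),\qquad \xi=\delta\Delta=\sD\theta+\theta\sD .
\]
When $D$ is a Dirac operator, the \emph{Getzler order} is the filtration that gives weight one to covariant derivatives and to Clifford multiplication by vectors. Even endomorphisms that commute with the Clifford action have weight zero. We use three classes of $P$-invariant families.
\begin{itemize}
\item $\mathscr D^{i,j}$ consists of the finite sums $\sum_ws^wQ_w$, where $Q_w$ is a differential operator of Getzler order at most $w+i$ and of order at most $w+j$.
\item $\mathscr K^j$ consists of the kernels whose derivatives of order $e$ are $O(s^{-\mathsf n-j-e}e^{-Rd/s})$, for all $e$ and $R$.
\item $\mathscr H^{i,j}$ consists of the families that, for every $J$, agree modulo $\mathscr K^{-J}$ with a finite sum of terms $Qf(\Delta)$, with $Q\in\mathscr D^{i,j}$ and $f\in\mathcal E$.
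\end{itemize}
For a general Dirac-type operator we ignore the index $i$. Note that $\sD\in\mathscr D^{1,0}$ and $\theta\in\mathscr D^{0,-1}$. Lichnerowicz' formula gives $\Delta\in\mathscr D^{0,0}$ and $\xi,[\Delta,\theta]\in\mathscr D^{-1,-1}$.

\begin{lemma}\label{calc}
Both indices add under products of elements of the classes $\mathscr D$ and $\mathscr H$. Commutators with $\sH_j$ or $r$ lower both indices by one. For $f\in\mathcal E$ we have $[f(\Delta),\theta]\in\mathscr H^{-1,-1}$.
\end{lemma}

\begin{proof}
Gaussian estimates give $e^{-u\Delta}\in\mathscr K^0$, locally uniformly in $u>0$. Volume growth is at most exponential, so $\mathscr K^j\mathscr K^{j'}\subset\mathscr K^{j+j'}$. Multiplication by $e^{-v\Delta}$ on either side preserves $\mathscr K^j$, uniformly for bounded $v\ge0$. For the kernel itself this is the Gaussian estimate. For its derivatives, commute with powers of $\Delta$ and apply elliptic estimates on balls of radius $s$.

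Taylor's formula for $v\mapsto e^{-v\Delta}Qe^{-(u-v)\Delta}$ reads
\begin{multline*}
e^{-u\Delta}Q=\sum_{e<J}\frac{(-u)^e}{e!}\ad_\Delta^e(Q)\,e^{-u\Delta}\\
+\frac{(-1)^J}{(J-1)!}\int_0^u(u-v)^{J-1}e^{-v\Delta}\ad_\Delta^J(Q)\,e^{-(u-v)\Delta}\,dv .
\end{multline*}
Since $\Delta$ has scalar principal symbol, $\ad_\Delta$ maps $\mathscr D^{i,j}$ to $\mathscr D^{i,j-1}$. One of the two times in the integral is at least $u/2$, so the remainder lies in $\mathscr K^{j-J}$. Integrating in $u$, we obtain
\begin{equation}\label{comm}
f(\Delta)Q\equiv\sum_{e<J}\frac1{e!}\ad_\Delta^e(Q)f^{(e)}(\Delta)\pmod{\mathscr K^{j-J}}.
\end{equation}
This also holds for $Q=\sH_j$ and $Q=r$, whose commutators with $\Delta$ lie in $\mathscr D^{-1,-1}$. All the assertions follow.
\end{proof}

\subsection{Localization}
Let $\chi$ be a smooth $P$-invariant function with compact support modulo $P$. Write $\str_\chi(T)=\tr_g(\chi\Gamma T)$.

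For $\nu\in\fn^g$ let $\nu_Y$ be the associated Killing field and $\nu^\flat$ its dual one-form. If $Y^g$ has pure dimension $m+2k$, put
\begin{equation}\label{Theta}
\Theta=\int_{Y^g}\chi\,c\,\mathsf e\int_{\fn^g}e^{-|\nu_Y|^2/4}(d\nu^\flat)^k\wedge d\sH\;d\nu,\qquad
\mathsf e=\frac{\tr(\Gamma g\cl(e_1)\cdots\cl(e_{m+2k}))}{|\det(1-g)|_{\mathcal N}|}.
\end{equation}
Here $(e_j)$ is an orthonormal frame of $Y^g$ and $\mathcal N$ is its normal bundle. The factor $\mathsf e$ is a section of the complexified orientation line.

\begin{lemma}\label{loc}
Let $T\in\mathscr H^{i,j}$ and $u>0$.
\begin{itemize}
\item[1)] Both $\tr_g(\chi T)$ and $\str_\chi(T)$ have asymptotic expansions in integer powers of $s$. The coefficients are integrals of local densities over $Y^g$.
\item[2)] If $D$ is a Dirac operator and $\ell=0$, then $\str_\chi(T)=O(s^{-i})$, and
\[
\lim_{s\downarrow0}\str_\chi(\theta^me^{-u\Delta})=m!\,(2\pi\ii u)^{-q}J_g\int_{Y^g}\chi\,\bar c\,\AS_g(D)\wedge d\sH .
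\]
\item[3)] If $D$ is a Dirac operator, $\ell>0$, and $Y^g$ has pure dimension $a=m+2k$, then $\str_\chi(T)=O(s^{\ell-(a+i+j)/2})$. Moreover, with a constant $C\neq0$,
\[
\str_\chi(\theta^me^{-u\Delta})=C\,u^{(\ell-k-m)/2}s^{\ell-k}(\Theta+o(1)).
\]
\end{itemize}
The estimates are locally uniform in $u$.
\end{lemma}

\begin{proof}
By \eqref{tr}, an element of $\mathscr K^{-J}$ contributes $O(s^{J-\mathsf n})$. So it is enough to study $Qe^{-s^2D^2}$, where $Q$ has Getzler order $i$ and order $j$.

By \eqref{tr} again, the region where the displacement $d(ngy,y)$ is bounded below contributes $O(s^\infty)$ to \eqref{unfold}. The region where it is at most $1$ meets the support of $\chi c$ in a compact set. Indeed, the conjugacy class of $g$ in $L$ is closed, so $\bar y$ stays in a compact set. The diffeomorphism in the proof of Lemma \ref{trace}, 3), then controls $n$ and $y$. If $ng$ has a fixed point, it is elliptic, so its unipotent part $n$ is trivial. The integral therefore localizes at $\{e\}\times Y^g$.

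Fix $y_0\in Y^g$ and let $a$ be the dimension of $Y^g$ at $y_0$. Write $n=\exp\nu$ and $y=\exp_{y_0}v$, with $v\in\mathcal N$. Then $(ng)^{-1}y=\exp_yw$, where
\[
w=-\nu_Y(y_0)+(g^{-1}-1)v+O(|\nu|^2+|v|^2).
\]
The first term is tangent to $Y^g$ and the second is normal. Each is injective in its variable, since $N$ acts freely. Substitute $(s\nu,sv)$ for $(\nu,v)$, which has Jacobian $s^{\ell+\mathsf n-a}$, and insert the heat kernel expansion. This proves 1).

For the rest we use two facts. First, in the synchronous frame at $y$, the kernel of $Qe^{-s^2D^2}$ at $(\exp_y(sw),y)$ has an expansion
\[
s^{-\mathsf n}e^{-|w|^2/4}\sum_{l\ge-j}s^lP_l(y,w).
\]
Each $P_l$ is a polynomial in $w$ of Clifford degree at most $l+i$. For $Q=1$ this is Getzler's theorem, and the terms of maximal degree are given by Mehler's formula \cite[\S4.3]{BGV}. Each covariant derivative or Clifford multiplication raises the bound by at most one.

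Second, compose $ng$ with parallel transport from $y$ to $(ng)^{-1}y$, and use the synchronous frame at $y_0$. The result is $g\exp(\cl(\Omega))$, times a factor $1+O(|\nu|+|v|)$ that commutes with the Clifford action. Here $\Omega$ is a two-form, and
\[
\Omega=\pm\tfrac14d\nu^\flat(y_0)+O(|\nu|^2+|v|^2).
\]
The term linear in $\nu$ is the spin lift of $\nabla\nu_Y$. There is no term linear in $v$, because for $\nu=0$ the form $\Omega$ is the holonomy of a geodesic triangle of size $|v|$.

The functional $\tr(\Gamma g\,\cdot)$ vanishes on Clifford monomials that omit one of $e_1,\dots,e_a$. Hence a term containing $P_l$ and $\Omega^h$ can contribute only if
\begin{equation}\label{count}
l+i+2h\ge a .
\end{equation}

Suppose that $\ell=0$. Then $\Omega=O(s^2)$, and the term has size $s^{l+2h-a}\le s^{-i}$. We have $\theta^m=m!\,s^m\cl(d\sH)$. For $Q=\cl(d\sH)$, the terms with equality in \eqref{count} give the supertrace of the top degree part of $d\sH\wedge\Psi$. Here $\Psi$ is the form obtained in the same way for $Q=1$, by integrating Mehler's kernel over $\mathcal N$. The local equivariant index theorem identifies the top degree part of $\Psi$ with that of $\AS_g(D)$. Apply it after twisting by the trivial line bundle with connection $d+\ii\sum_jt_j\sH_{2j-1}d\sH_{2j}$, whose curvature we call $F$. This multiplies $\Psi$ by $e^{-F}$ and $\AS_g(D)$ by $e^{-F/2\pi\ii}$. Comparing the coefficients of $t_1\cdots t_q$, and replacing $s^2$ by $us^2$, gives 2).

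Suppose that $\ell>0$. Then $\Omega=O(s)$, and the term has size $s^{\ell-a+l+h}$. By \eqref{count} and $l\ge-j$, we have $l+h\ge(a-i-j)/2$. For $Q=\cl(d\sH)$, equality forces $l=0$ and $h=k$. In that case $P_0=(4\pi)^{-\mathsf n/2}\cl(d\sH)$, and only the linear part of $\Omega$ contributes. The Gaussian integral over $v$ supplies the denominator of $\mathsf e$, and we obtain \eqref{Theta}. This proves 3).
\end{proof}

\subsection{The Connes--Moscovici projector}
From now on $\chi=\chi(r)$ equals $1$ for $r\le-\frac12$, and $\chi(r)+\chi(-r)=1$. Then
\[
\btr(T)=\tr_g(\chi T)+\tr_g((1-\chi)(T-T_\cyl)).
\]
For the families we consider, the last term is $O(s^\infty)$, by locality of the heat kernel.

\begin{proposition}\label{limit}
For a Dirac-type operator, $\cI(sD)$ and $\eta^P_g(s)$ have asymptotic expansions in integer powers of $s$, with local coefficients. They are $O(s^\infty)$ if $g$ has no fixed point. For a Dirac operator the following hold.
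\begin{itemize}
\item[1)] If $\ell=0$, then $\displaystyle\lim_{s\downarrow0}\cI(sD)=J_g\int_{Y_0^g}\bar c\,\AS_g(D)\wedge d\sH$.
\item[2)] If $\ell>0$ and $Y^g$ has pure dimension $m+2k$, then $\cI(sD)=Cs^{\ell-k}(\Theta+o(1))$, with $C\neq0$.
\end{itemize}
\end{proposition}

\begin{proof}
The first assertions follow from Lemmas \ref{calc} and \ref{loc}. Let $D$ be a Dirac operator. We abbreviate $f(\Delta)$ to $f$, and write $\psi=\frac12(\psi_++\psi_-)+\frac12\Gamma(\psi_+-\psi_-)$. Expand
\[
(\Gamma\varphi+\psi\sD)\,(\Gamma\,\delta\varphi+\delta\psi\,\sD+\psi\theta)^m .
\]
Words with an odd number of letters $\sD,\theta$ are traceless, and we discard them. Moving $\Gamma$ to the left, we write the rest as $W_0+\Gamma W_1$, where $W_0$ and $W_1$ do not contain $\Gamma$. By Proposition \ref{op},
\[
\cI(sD)=\kappa\str_\chi(W_1)+O(s^\infty).
\]

Call the first index of $\mathscr H^{i,j}$ the \emph{degree}. The second index is at most $-m$ for all the $m$-forms below. The letter $\sD$ has degree $1$, the letters $f$ and $\theta$ have degree $0$, and $\delta f$ has degree $-1$. A word of degree $1$ would contain $m+1$ odd letters, so $W_1\in\mathscr H^{0,-m}$. We write $\equiv$ for equality of supertraces modulo terms $\str_{\chi'}(\mathscr H^{-1,-m})$. By Lemma \ref{loc}, such terms are $O(s)$ in case 1) and $O(s^{\ell-k+1/2})$ in case 2).

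The following relations hold modulo terms of lower degree:
\[
\sD^2=0,\quad \sD\theta=-\theta\sD,\quad f\theta=\theta f,\quad \sD\,\delta f=\delta f\,\sD,\quad \theta\,\delta f=-\delta f\,\theta .
\]
The first three hold because $\Delta$ has degree $0$, while $\xi$ and $[f,\theta]$ have degree $-1$. The last two follow by applying $\delta$ to $[\sD,f]=0$ and to $[f,\theta]$. Hence every surviving word has the form $f\theta^m$ or $f_0\,\delta f_1\,f_2\,\Pi$, where $\Pi=\sD\theta^{m-1}$. We claim that
\begin{equation}\label{claim}
f_0\,\delta f_1\,f_2\,\Pi\equiv\xi\,f_0f_1'f_2\,\Pi .
\end{equation}
By \eqref{comm}, the difference is a sum of terms $\ad_\Delta^e(\xi)f\,\Pi$ with $e\ge1$. Since $[\Delta,\Pi]$ has degree $0$, each of them equals a commutator $[\Delta,T]$, with $T\in\mathscr H^{0,-m}$, modulo degree $-1$. But $\str_\chi[\Delta,T]=\tr_g(\Gamma[\chi,\Delta]T)$, and $[\chi,\Delta]$ has degree $-1$. This proves \eqref{claim}.

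We may thus compute as if $\delta f=f'\xi$ and $\xi$ commuted with functions of $\Delta$. Put $\omega=\psi_+\psi_-=\int_1^2e^{-ut}du$. Then
\[
(\psi\theta+\psi'\xi\sD)^2=\omega\theta^2+\omega'\xi\sD\theta .
\]
So the words beginning with $\Gamma\varphi$ give $\Gamma\varphi\,(\omega^q\theta^m+(\omega^q)'\xi\Pi)$. A surviving word beginning with $\psi\sD$ contains $\Gamma\varphi'\xi$ in exactly one of $m$ positions, and each position gives $-\Gamma\varphi'\omega^q\xi\Pi$. Finally, \eqref{claim} and $\str_\chi\circ\,\delta=0$ give
\[
f'\xi\Pi\equiv\delta f\,\Pi\equiv-f\theta^m,\qquad f\in\mathcal E .
\]
Every element of $\mathcal E$ has a primitive in $\mathcal E$. We conclude that $W_1\equiv\theta^mF(\Delta)$, where $F\in\mathcal E$ and
\[
F'=(\varphi\omega^q)'-\varphi(\omega^q)'+m\varphi'\omega^q=-(m+1)e^{-t}\omega^q .
\]
Therefore $F=\int e^{-ut}d\mu(u)$ with a \emph{positive} measure $\mu\neq0$. Moreover,
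\begin{equation}\label{moment}
\int u^{-q}d\mu=\frac{m+1}{q!}\int_0^\infty e^{-t}(t\omega)^q\,dt=\frac{m+1}{q!}\int_0^1x^q(1-x)^q\,dx=\frac{q!}{m!}.
\end{equation}
Now integrate Lemma \ref{loc}, 2) and 3), against $\mu$. In case 1) the constant is $\kappa\,q!\,(2\pi\ii)^{-q}=1$, and the integrand vanishes on the collar and the end. In case 2) the constant is nonzero because $\mu$ is positive.
\end{proof}

\section{The higher delocalized APS index formula}\label{s:ind}

\begin{proposition}\label{bounded}
If $\ell=0$ and $B$ is a Dirac operator, then $\eta^P_g(s)=O(1)$ as $s\downarrow0$. The same holds for $L$-invariant Dirac operators on $X/N$.
\end{proposition}

\begin{proof}
Let $\beta=1-\chi$ and $f_\lambda=1+(\lambda-1)\beta(r)$, for $\lambda\in[1,2]$. On $\RR\times X$, the operator $D_\lambda=f_\lambda^{1/2}D_\cyl f_\lambda^{1/2}$ is the Dirac operator of $f_\lambda^{-2}$ times the product metric. It equals $D_\cyl$ on the left end and $\lambda D_\cyl$ on the right end. By Proposition \ref{var},
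\[
\cI(sD_2)-\cI(sD_1)=-\tfrac12\int_s^{2s}\eta^P_g(t)\,dt .
\]
Pontryagin forms are conformally invariant \cite{CS}, and the normal and twisting curvatures do not depend on $\lambda$. So $\AS_g(D_\lambda)\wedge d\sH$ is pulled back from $X^g$ and has no top degree part. By Proposition \ref{limit}, the left side tends to $0$ as $s\downarrow 0$. Hence the expansion of $\eta^P_g(s)$ contains no power $s^j$ with $j\le-1$. The argument on $X/N$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Convergence at infinity is Proposition \ref{large}. Convergence at $0$ is Proposition \ref{bounded} when $\ell=0$. When $g$ is non-elliptic, it has no fixed point and Proposition \ref{limit} applies. Let $s\downarrow0$ in \eqref{split} and use Proposition \ref{limit}.
\end{proof}

For general $g$, we change the path $s\mapsto sD^N_\cyl$ near $s=0$ so that it starts in the direction of the Dirac operator $\bar D_\cyl$.

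\begin{definition}\label{hat}
The \emph{renormalized higher eta invariant} of an invertible Dirac operator $B$ is
\[
\widehat\eta^{\,P}_g(B)=\int_0^1\eta[s\bar D_\cyl]\,ds+\int_0^1\eta[\bar D_\cyl+u\mathsf R]\,du+\int_1^\infty\eta^P_g(s)\,ds .
\]
\end{definition}

The operator $\bar D_\cyl$ need not be invertible. The three integrals converge absolutely by Propositions \ref{bounded} and \ref{large}.

\begin{proof}[Proof of Theorem \ref{A}]
Apply Proposition \ref{var} on $\bar Y$ to the paths $\bar D+u\mathsf R$ and $s\bar D$. This gives
\[
\cI(D)=\cI(D^N)=\lim_{s\downarrow0}\cI(s\bar D)-\tfrac12\int_0^1\eta[s\bar D_\cyl]\,ds-\tfrac12\int_0^1\eta[\bar D_\cyl+u\mathsf R]\,du .
\]
On $\bar Y$ we have $\ell=0$ and $J_g=1$ for every $g$. By Proposition \ref{limit} and \eqref{level}, the limit is $\int_{(Y_0/AN)^g}c^g\AS_g(\bar D)$. Together with \eqref{split} at $s=1$, this proves \eqref{main}.

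For \eqref{renorm}, consider $D_u=\bar D_\cyl+u\beta(r)\mathsf R$ on $\RR\times X/N$. The function $\cI(sD_0)$ is constant, since the two ends cancel. It tends to $0$ as $s\downarrow0$, so it vanishes. Proposition \ref{var} now gives
\begin{align*}
-2\cI(D_1)&=\int_0^1\eta[\bar D_\cyl+u\mathsf R]\,du,\\
-2\cI(D_1)+2\cI(\epsilon D_1)&=\int_\epsilon^1\bigl(\eta^P_g(s)-\eta[s\bar D_\cyl]\bigr)ds .
\end{align*}
Therefore
\[
\int_\epsilon^\infty\eta^P_g(s)\,ds=\widehat\eta^{\,P}_g(B)+2\cI(\epsilon D_1)-\int_0^\epsilon\eta[s\bar D_\cyl]\,ds .
\]
The last integral is $O(\epsilon)$. Expand $\cI(\epsilon D_1)$ by Proposition \ref{limit}, and integrate the local coefficients over $r$ and $A$.
\end{proof}

\begin{remark}\label{prod}
Suppose that $\sH$ gives a Riemannian splitting $\bar Y=(Y/AN)\times A$, and that $D^N=\bar D=D_M\hat\otimes1+1\hat\otimes D_A$. Then $\mathsf R=0$. Moreover $\xi$ commutes with $\sD$, $\xi^2=0$, and $[\Delta,\theta]=0$. The computation in Proposition \ref{limit} is then exact, and it gives
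\[
\cI(sD)=\frac{m!}{q!}\int\btr\bigl(\Gamma e^{-us^2D_M^2}\bigr)\,u^{-q}d\mu(u),
\]
where the trace is taken on $Y/AN$. By \eqref{moment}, this is an average against a probability measure, which does not change the limits at $s=0$ and $s=\infty$. Twice the difference of these limits is $\widehat\eta^{\,P}_g(B)$ on the left and $\eta_g(B_M)$ on the right. So \eqref{main} becomes \eqref{old}.
\end{remark}

\section{Divergence of the higher eta integral}\label{s:div}

\subsection{A family of examples}
Let $g$ be elliptic and let $\ell>0$. Conjugating in $M$, we may assume that $g\in K\cap M$. Let $C_g$ be the closure of the group generated by $g$. Put $Z=Z_G(g)$, let $\fu$ be the Lie algebra of $Z/C_g$, and let $d_0=\dim\fu$. The tangent space of $G/C_g$ at the base point is $\fu\oplus\mathfrak q$, where $\mathfrak q=(1-\Ad g)\mathfrak g$. The group $C_g$ acts trivially on $\fu$. It preserves a complex structure on $\mathfrak q$, because it lies in a torus of $K$.

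Let $d_0+b=m+2k$, and consider $G/C_g\times\RR^b$ with the slice $K/C_g\times\RR^b$. It has an invariant almost complex structure, hence an invariant Spin$^c$-structure. We twist by the line bundle of a character $\varsigma$ of $C_g$. The connections on this bundle and on the determinant line are pulled back from $G/C_g$.

For $u$ near $0\in\RR^b$, let $Q_u$ be an inner product on $\fu$. Let $\mathsf a$ be a $\fu$-valued one-form on $\RR^b$ that vanishes at $0$. We use the invariant metric whose value at $(eC_g,u)$ is
\begin{equation}\label{metric}
Q_u(\zeta+\mathsf a(w))+|\zeta'|^2+|w|^2,\qquad (\zeta,\zeta',w)\in\fu\oplus\mathfrak q\oplus\RR^b .
\end{equation}

The fixed point set is the disjoint union of the sets $\{xC_g:x^{-1}gx=g'\}\times\RR^b$. Here $g'$ runs over the finitely many elements of $C_g$ that are conjugate to $g$. Each set has dimension $m+2k$. Integrate the integrand of \eqref{Theta}, without $\chi$, along the fibres over $\RR^b$. This gives a $b$-form $\vartheta=\sum_{g'}\varsigma(g')\vartheta_{g'}$.

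\begin{lemma}\label{ball}
Suppose that $\vartheta_g(0)\neq0$, $k>\ell$ and $b\ge3$. For a suitable $\varsigma$ and a small $\rho$, the manifold $X=G/C_g\times S^{b-1}_\rho$, with the induced metric, has positive scalar curvature and invertible Dirac operator. Moreover $\int_\epsilon^\infty\eta^P_g(s)\,ds\sim C\epsilon^{\ell-k}$, with $C\neq0$.
\end{lemma}

\begin{proof}
Evaluations at distinct points of $C_g$ are linearly independent functions of $\varsigma$. So we can arrange that $\vartheta(0)\neq0$. Then $\int_{|u|\le\rho}\vartheta\neq0$ for small $\rho$.

Let $\mathbb B$ be a closed ball of dimension $b$, with a metric that is a product near its boundary $S^{b-1}_\rho$. Choose a map $\mathbb B\to\{|u|\le\rho\}$ that is the identity on the boundary and is constant along the normal direction in a collar. Pull back $Q$ and $\mathsf a$. Formula \eqref{metric}, with the metric of $\mathbb B$ in the last term, gives a metric on $Y_0=G/C_g\times\mathbb B$ that is a product near $X$. The forms $\nu^\flat$ do not involve the metric of the base, so $\vartheta$ is also pulled back. Thus $\Theta=\int_{|u|\le\rho}\vartheta\neq0$.

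As a hypersurface for \eqref{metric}, $X$ has second fundamental form $\pm\rho^{-1}$ in the $b-1$ horizontal directions, up to bounded terms. By the Gauss equation, its scalar curvature is $(b-1)(b-2)\rho^{-2}+O(\rho^{-1})$. The curvatures of the line bundles are bounded. So $B$ is invertible for small $\rho$, by Lichnerowicz' formula. The last assertion follows from \eqref{split} and Proposition \ref{limit}, 2).
\end{proof}

We now compute $\vartheta_g(0)$. The corresponding part of the fixed point set is $Z/C_g\times\RR^b$. On it $\mathsf e$ is $Z$-invariant and nonzero. The group $Z_P(g)=Z_L(g)N^g$ is parabolic in $Z$, and $Z=Z_P(g)K_Z$ with $K_Z=K\cap Z$. The integral with the cut-off function $c$ therefore reduces to an integral over $K_Z$.

For $h\in K_Z$, let $\Lambda_h\in\bigwedge^m\fu^*$ be the left translate to the base point of $d\sH$ at $hC_g$. Then $\Lambda_e\ne0$, and $\Lambda_h$ depends only on the class of $h$ in $\mathcal F=Z_P(g)\backslash Z$. Up to a nonzero constant,
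\begin{equation}\label{vartheta}
\vartheta_g(0)=\int_{K_Z}\int_{\fn^g}e^{-Q_0(\zeta)/4}\,(d\zeta^\flat)^k\wedge\Lambda_h\;d\nu\,dh,\qquad\zeta=\Ad(h^{-1})\nu,
\end{equation}
where the forms are evaluated at $(eC_g,0)$. Put $Q_i=\partial_iQ|_{u=0}$. The Maurer--Cartan equation gives
\begin{align}
d\zeta^\flat&=\sum_idu_i\wedge Q_i(\zeta,\cdot)+Q_0(\zeta,d\mathsf a)+\varpi_\zeta,\label{dz}\\
\varpi_\zeta(v,v')&=Q_0([\zeta,v],v')-Q_0([\zeta,v'],v)-Q_0(\zeta,[v,v']),\qquad v,v'\in\fu.\notag
\end{align}

\subsection{Proof of Theorem \ref{C}, 1)}
Let $\mathbf m$ be the $\bigwedge^m\fu^*$-valued measure on $\fu$ obtained by pushing forward $\Lambda_h\,d\nu\,dh$ under $(h,\nu)\mapsto\Ad(h^{-1})\nu$. It has polynomial growth, and it has no mass at $0$ because $\ell>0$.

We claim that $\mathbf m\ne0$. Take $f\in C_c(\fu)$ with $f\geq0$ and $f(0)>0$. The function $w_f(z)=\int_{\fn^g}f(\Ad(z^{-1})\nu)\,d\nu$ transforms under $Z_P(g)$ by the determinant of the action on $\fn^g$. It is therefore a positive density on $\mathcal F$. Changing variables, we obtain for $z\in Z$
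\[
\int f\circ\Ad(z)\,d\mathbf m=\int_{\mathcal F}w_f(h)\,\Lambda_{h\cdot z}\,dh .
\]
Take $z=\exp(-tH_0)$, where $H_0\in\mathfrak a$ is positive on the roots of $\fn$. As $t\to\infty$, the point $h\cdot z$ tends to the base point for every $h$ in the open Bruhat cell. This cell has full measure because $\mathcal F$ is connected. The integral thus tends to $(\int w_f)\Lambda_e\ne0$, which proves the claim.

Put $d_1=d_0-m$ and $b=d_1+2j$, so that $k=d_1+j$. Choose symmetric forms $Q_1,\dots,Q_{d_1}$ on $\fu$ and vectors $v_1,\dots,v_j\in\fu$. Set
\[
Q_u=Q_0+\sum_{i\le d_1}u_iQ_i,\qquad \mathsf a=\sum_{l\le j}u_{d_1+2l-1}\,du_{d_1+2l}\,v_l .
\]
In \eqref{vartheta}, the covectors $du_1,\dots,du_{d_1}$ can come only from the first term of \eqref{dz}. Together with $\Lambda_h$, these factors exhaust $\fu^*$, so $\varpi_\zeta$ does not contribute. Thus $\vartheta_g(0)$ is a nonzero multiple of
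\[
\int\prod_{l\le j}Q_0(\zeta,v_l)\,d\mathbf m'(\zeta),\qquad
\mathbf m'=e^{-Q_0(\zeta)/4}\,Q_1(\zeta,\cdot)\wedge\dots\wedge Q_{d_1}(\zeta,\cdot)\wedge\mathbf m .
\]
For $\zeta\neq0$, the covectors $Q_i(\zeta,\cdot)$ can be prescribed arbitrarily. If $\mathbf m'$ vanished for a countable dense set of choices of the $Q_i$, then $\mathbf m$ would vanish. So we can fix the $Q_i$ with $\mathbf m'\neq0$.

For every integer $e\geq 0$, the measure $Q_0(\zeta)^e\,\mathbf m'$ is nonzero and has an entire Fourier transform. Hence $\mathbf m'$ has nonzero moments of arbitrarily large degree $j$. For such $j$ we can choose the $v_l$ so that $\vartheta_g(0)\neq0$. Lemma \ref{ball} completes the proof. \qed

\subsection{Proof of Theorem \ref{C}, 2)}
Here $\fu=\mathfrak{gl}_3(\RR)$, $\fn$ is spanned by $E_{13}$ and $E_{23}$, and $\ell=m=2$. Let $Q_0(\zeta)=\tr(\zeta\zeta^T)$. Let $e_1,e_2,e_3$ be an orthonormal basis of $\fk$, and put $\zeta_i=Q_0(\zeta,e_i)$. Take $b=9$, so that $k=8$, and set
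\[
Q_u(\zeta)=Q_0(\zeta)+\sum_{i=1}^3u_i\zeta_i^2,\qquad \mathsf a=\sum_{i=1}^3u_{2i+2}\,du_{2i+3}\,e_i .
\]
The subspace $\fp$ is orthogonal to the slice and carries a fixed $K$-invariant metric. So the metrics in Lemma \ref{ball} are slice compatible. The left invariant framing gives a spin structure, and we use no twisting.

In \eqref{vartheta}, the covectors $du_1,\dots,du_9$ require six factors $d\zeta^\flat$. These factors give $(\zeta_1\zeta_2\zeta_3)^2$ and exhaust $\fk^*$. What remains is $\varpi_\zeta^2\wedge\Lambda_h$, restricted to $\fp$. By $K$-invariance this equals $\varpi_\nu^2\wedge\Lambda_e$, and $\Lambda_e|_\fp$ is a volume form of $\mathfrak a$.

By \eqref{dz}, we have $\varpi_\nu(v,v')=3Q_0([\nu_\fk,v],v')$ on $\fp$. For $\nu=E_{13}$,
\[
[2\nu_\fk,E_{11}-E_{22}]=-(E_{13}+E_{31}),\qquad[2\nu_\fk,E_{12}+E_{21}]=-(E_{23}+E_{32}).
\]
So $\varpi_\nu$ is nondegenerate on the orthogonal complement of $\mathfrak a$ in $\fp$. The group $SO(2)\subset M$ is transitive on the unit circle of $\fn$. Hence $\varpi_\nu^2\wedge\Lambda_e$ is a fixed nonzero multiple of $|\nu|^2$. Therefore $\vartheta_e(0)$ is a nonzero multiple of
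\[
\int_K\int_\fn e^{-|\nu|^2/4}\,|\nu|^2(\zeta_1\zeta_2\zeta_3)^2\,d\nu\,dh>0 .
\]
Lemma \ref{ball} applies, with $k-\ell=6$. \qed

\section{Numeric rho invariants}\label{s:rho}

Let $X$ have a $G$-invariant spin structure and a $G$-invariant metric $\mathbf h$ of positive scalar curvature. Its Dirac operator $B_{\mathbf h}$ is invertible, and we put
\[
\widehat\rho^{\,P}_g(\mathbf h)=\widehat\eta^{\,P}_g(B_{\mathbf h}).
\]
In contrast with \cite[\S10]{PPST}, neither the metrics nor the concordances below need be slice compatible.

\begin{proposition}
Suppose that $(X,\mathbf h)$, with its slice, bounds a cocompact $G$-proper spin manifold $Y_0$ with an invariant metric of positive scalar curvature that is a product near $X$. Then
\[
\widehat\rho^{\,P}_g(\mathbf h)=2\int_{(Y_0/AN)^g}c^g\AS_g(\bar D).
\]
If $X^g=\emptyset$, then, whether or not $X$ bounds, $\widehat\rho^{\,P}_g(\mathbf h)=\eta^P_g(B_{\mathbf h})$. This number is independent of the slice and depends only on the $G$-concordance class of $\mathbf h$.
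\end{proposition}

\begin{proof}
In the first case $D$ is invertible by Lichnerowicz' formula. Its index class vanishes, and we apply \eqref{main}.

If $g$ fixes a point of $X/AN$, then it preserves an $AN$-orbit. Since $\sH$ is $g$-invariant, some $ng$ with $n\in N$ has a fixed point in $X$. By the proofs of Lemmas \ref{trace} and \ref{loc}, $ng$ is conjugate to $g$. Thus $X^g=\emptyset$ implies $(X/AN)^g=\emptyset$, and the $a_j$ in \eqref{renorm} vanish.

Any two equivariant maps $X\to G/K$ are joined by a geodesic homotopy, which gives a slice of $X\times[0,1]$. Apply the first assertion to a concordance equipped with this slice.
\end{proof}

\end{document}
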